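# Which simple $\mathfrak{gl}(m|n)$-modules have a BGG resolution?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every parabolic subalgebra of $\mathfrak{gl}(m|n)$ we determine all finite-dimensional simple modules that have a resolution by direct sums of generalized Verma modules. Along the way we compute the nilpotent homology of all Kostant modules for all Borel subalgebras.

## 1. Introduction

Let $\mathfrak g=\mathfrak{gl}(V)$, where $V=\mathbb C^{m|n}$ and $m,n\ge1$. A proper parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$ is given by a decomposition $V=V_1\oplus\dots\oplus V_r$ into $r\geq2$ nonzero graded subspaces, called *blocks*. Here $\mathfrak p$ stabilizes the flag $V_1\subset V_1\oplus V_2\subset\cdots$, and $\mathfrak l=\bigoplus\mathfrak{gl}(V_i)$. A graded space is *pure* if it is purely even or purely odd, and *mixed* otherwise.

Put $M(E)=U(\mathfrak g)\otimes_{U(\mathfrak p)}E$. A *BGG resolution* of a module $L$ is an exact sequence $\cdots\to M_1\to M_0\to L\to0$ in which each $M_d$ is a finite direct sum of modules $M(E)$, with $E$ a finite-dimensional simple $\mathfrak l$-module. Multiplicities are allowed, and parity shifts are ignored.

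### Known results

The following are known for finite-dimensional simple $L$.

* For $\mathfrak l=\mathfrak g_{\bar0}$, resolutions exist for tensor modules (Cheng–Kwon–Lam [CKL]) and, more generally, for Kostant modules (Brundan–Stroppel [BS2, BS4]).
* For $\mathfrak p$ containing the distinguished Borel subalgebra, they exist for tensor modules if $\mathfrak p\supset\mathfrak{gl}(n)$, and for their duals if $\mathfrak p\supset\mathfrak{gl}(m)$. This is the main theorem of Coulembier [C1]; see also Cheng–Lam [CL].
* Coulembier [C2] extended this to unitarizable modules, treated typical modules, and gave a necessary homological condition and a different sufficient one.
* The natural $\mathfrak{gl}(1|2)$-module has no resolution for the distinguished Borel subalgebra [CKL].

Hirota [H1] resolves generic simple modules by "narrow" Verma modules, which in general are not Verma modules.

### The classification

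Let $\lambda$ be the highest weight of $L$ for the distinguished Borel subalgebra. Put
$$a_i=\lambda_i-i+1\quad(1\le i\le m),\qquad b_j=-\lambda_{m+j}+j-m\quad(1\le j\le n).$$
The numbers occurring in both lists are the *crosses*. Their number $k$ is the atypicality, and $L$ is *typical* if $k=0$. Let $A$ be the set of remaining $a_i$ and $B$ the set of remaining $b_j$. These form the *core*.

If $k\geq 1$, we twist by a multiple of the supertrace so that $\lambda$ is integral, and write $c_1<\dots<c_k$ for the crosses. Label the elements of $A$ by $\triangleright$ and those of $B$ by $\triangleleft$. Label a non-core integer by $\vee$ if it is a cross or is less than $c_1$, and by $\wedge$ otherwise.

We say that $L$ *avoids* a pattern $\alpha\beta$ if there are no $x<y$ with $x$ labelled $\alpha$ and $y$ labelled $\beta$. The atypical *Kostant modules* of [BS4] are those avoiding $\wedge\vee$.

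**Theorem A.** *A typical finite-dimensional simple module has a BGG resolution for every $\mathfrak p$. An atypical one has a BGG resolution if and only if it is a Kostant module and the applicable condition below holds.*

1. *If $\mathfrak l=\mathfrak g_{\bar0}$, there is no further condition.*
2. *If $\mathfrak l\ne\mathfrak g_{\bar0}$ and $V_{\bar1}\subset V_j$: $L$ avoids $\triangleright\vee$ if $j>1$, and avoids $\wedge\triangleright$ if $j<r$. If $1<j<r$, then also $|A|\le1$, unless $r=3$ and $V_2=V_{\bar1}$.*
3. *If $\mathfrak l\ne\mathfrak g_{\bar0}$ and $V_{\bar0}\subset V_j$: $L$ avoids $\wedge\triangleleft$ if $j>1$, and avoids $\triangleleft\vee$ if $j<r$. If $1<j<r$, then also $|B|\le1$, unless $r=3$ and $V_2=V_{\bar0}$.*
4. *If no block contains $V_{\bar0}$ or $V_{\bar1}$, one of the following holds:*
   * *(a) $k=1$, $L$ avoids $\triangleright\vee$ and $\triangleleft\vee$, and $\mathfrak p$ contains a distinguished Borel subalgebra (even basis vectors first);*
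   * *(b) $k=1$, $L$ avoids $\wedge\triangleright$ and $\wedge\triangleleft$, and $\mathfrak p$ contains an antidistinguished Borel subalgebra (odd basis vectors first);*
   * *(c) $\dim L=1$, and $V_2\oplus\dots\oplus V_{r-1}$ is pure or zero.*

The atypical families listed above lie in case 1, case 2 with $j=r$, and case 3 with $j=1$. Theorem A removes the restrictions on both the module and the parabolic subalgebra, produces new families of resolutions, and proves that there are no others. Taking all blocks one-dimensional gives the following.

**Corollary.** *Let $m,n\ge2$. For the distinguished Borel subalgebra, $L$ has a resolution by direct sums of Verma modules if and only if $L$ is typical or $a_m=b_1$ is its only cross. For a Borel subalgebra that is neither distinguished nor antidistinguished, an atypical $L$ has one if and only if $\dim L=1$ and the parity sequence is $\varepsilon\delta^n\varepsilon$ or $\delta\varepsilon^m\delta$.*

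The existence proof uses a homology formula valid for all Borel subalgebras (Theorem B). It extends the result of Kapranov and Pimenov [KP] from trivial coefficients to all Kostant modules. The idea of following homology through odd reflections by means of $\mathfrak{sl}(1|1)$ comes from [KP]. See [H2] for other closed formulas for super Kazhdan–Lusztig polynomials.

## 2. Notation and quoted results

Weights are integral except in §5.1.

An ordered homogeneous basis of $V$ determines a decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$. Let $s_t=1$ or $-1$ according as the $t$-th basis vector is even or odd. The *word* of a weight $\mu$ has as its $t$-th letter $y_t^\varepsilon$ if $s_t=1$ and $y_t^\delta$ if $s_t=-1$, where
$$y_t=s_t\mu_t-(s_1+\dots+s_{t-1})+\tfrac12(1-s_t).$$
We call $y_t$ the *value* of the letter, and $\varepsilon$ or $\delta$ its *type*. A word records both a weight and, up to conjugacy, a Borel subalgebra. The distinguished highest word of $L$ is $a_1^\varepsilon\cdots a_m^\varepsilon b_1^\delta\cdots b_n^\delta$. Two words have the same central character exactly when they have the same *content* $\sum_t s_t\mathbf e_{y_t}$, where the $\mathbf e_y$ are formal symbols.

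A basis is *adapted* if it lists $V_1$, then $V_2$, and so on. Its words split into $r$ segments, which we use as the words for the factors $\mathfrak{gl}(V_i)$. This only shifts the values for each factor by a constant.

Let $X$ be a bounded below chain complex of finite-dimensional weight modules. Write $H_d(w,X)$ for the weight space of $H_d(\mathfrak n^-,X)$ given by the word $w$. We use the same notation for complexes of $\mathfrak l$-modules, with $\mathfrak n^-\cap\mathfrak l$ in place of $\mathfrak n^-$.

We quote two facts about category $\mathcal O$, valid for every Borel subalgebra [BLW]; see also [CLW].

**(Q1)** Write $w'\le w$ if the contents agree and
$$\sum_{t\le i,\ y'_t\ge h}s_t\ \le\sum_{t\le i,\ y_t\ge h}s_t\qquad\text{for all }i,h.$$
Category $\mathcal O$ is a highest weight category for this order, with the Verma modules $\Delta(w)$ as standard objects. In particular, $[\Delta(w):L(w')]\neq0$ implies $w'\le w$, and $\operatorname{Ext}^1(\Delta(w'),L(w))\ne0$ implies $w'<w$.

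**(Q2)** On any finite set of weights there is a $\mathbb Z/2$-valued function $\pi$ such that $H_d(\mathfrak n^-,L(\lambda))_\mu=0$ unless $d\equiv\pi(\lambda)+\pi(\mu)$.

Indeed, this space is dual to $\operatorname{Ext}^d_{\mathcal O}(\Delta(\mu),L(\lambda))$. By [BLW], these groups are computed in a subquotient equivalent to a sum of blocks of an ordinary parabolic category $\mathcal O$. There, (Q2) is Kazhdan–Lusztig parity vanishing.

Next we quote facts about finite-dimensional modules from [Br], [BS2, §§5, 7] and [BS4, §§1, 2]. Write $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_{\bar0}\oplus\mathfrak g_1$. For a fixed core, index the simple modules $L(Y)$ and Kac modules $K(Y)$ by their sets $Y$ of crosses. A position is *empty* if it is neither a cross nor in the core. Write $Y\le C$ if $Y$ arises from $C$ by moving crosses to the left. Let $\ell(Y,C)$ be the total distance moved, counting only non-core positions.

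**(Q3)** The $\mathfrak g_{\bar0}$-module $H_*(\mathfrak g_{-1},L(C))$ is a sum of modules $K(Y)/\mathfrak g_{-1}K(Y)$. The multiplicity $\nu(Y)$ is positive exactly when $Y\le C$, and the degrees are congruent to $\ell(Y,C)$ modulo 2. If $L(C)$ is Kostant or typical, then $\nu(Y)=1$ for $Y\le C$, and the degree is $\ell(Y,C)$.

By Kostant's theorem [Ko], each such summand contributes to $H_*(\mathfrak n^-,L(C))$ every rearrangement of its highest word by $(\sigma,\tau)\in \mathfrak S_m\times \mathfrak S_n$, with the degree raised by $\ell(\sigma)+\ell(\tau)$.

**(Q4)** Match the crosses of $Y$ to empty positions as opening and closing brackets, and call the matched pairs *caps*. Then $[K(Y'):L(Y)]=1$ if $Y'$ arises by moving some crosses of $Y$ along their caps. Otherwise it is $0$.

**(Q5)** Let $F_i$ be the summand of $V\otimes-$ that adds $\mathbf e_{i+1}-\mathbf e_i$ to the content, and let $F_i^*$ be its biadjoint.

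* If $i$ is not in the core of $L$, then $F_iL$ is simple or zero. If $i\in B$, then $F_iL=0$.
* Let $i$ be a cross. If $i+1\in B$, then $F_iL$ arises by interchanging the symbols at $i$ and $i+1$. If $i+1$ is empty, it arises by replacing them with $\triangleleft\,\triangleright$.
* Core symbols can be moved past non-core positions by equivalences preserving simple modules and Kac modules.
* If $i$ is empty and $i+1$ is a cross, then $K(Y)$ embeds in a module $F_iK'$. If both are empty or both are crosses, then $F_i^*K(Y)=0$.

Finally, a BGG resolution can be made *minimal*, meaning that its differential vanishes on coinvariants for the opposite nilradical $\mathfrak u^-$ (compare [C2]). A nonzero component $E'\to E$ on coinvariants comes from an isomorphism $M(E')\to M(E)$, which can be cancelled. For a minimal resolution, $M_d=M(H_d(\mathfrak u^-,L))$.

## 3. Changing the Borel subalgebra

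Fix two adjacent places in a word. Let $e,f$ be the corresponding simple root vectors, and write $\mathfrak n^-=\mathbb Cf\ltimes\mathfrak v$. Both $e$ and $f$ act on the total chain complex $C_\bullet(\mathfrak v,X)$, and
$$H_*(\mathfrak n^-,X)=H_*(\mathbb Cf,C_\bullet(\mathfrak v,X)).$$
Lemmas 1 and 2 apply equally to $\mathfrak l$.

**Lemma 1.** *Interchanging adjacent letters of different values preserves $H_*(w,X)$, naturally in $X$. The degree is unchanged if the types differ, and shifts by one if they agree. If two adjacent letters are equal, then $H_*(w,X)=0$.*

*Proof.* For equal types this is Kostant's theorem for $\mathfrak{sl}_2$. For different types, $[e,f]$ acts on the relevant weights by the difference of the values, which is nonzero. That part of $C_\bullet(\mathfrak v,X)$ is therefore $Z\oplus fZ$, with $Z=\ker e$. Its $f$-homology is $H_*(Z)$, and its $e$-homology is $H_*(fZ)\cong H_*(Z)$. The weight shift corresponds to interchanging the letters. ∎

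The remaining case concerns the words
$$p_y=y^\varepsilon y^\delta,\qquad q_y=y^\delta y^\varepsilon.$$
Fix words $u,v$. Let $\mathcal Y$ be the part of $C_\bullet(\mathfrak v,X)$ with weights $up_yv$, $y\in\mathbb Z$. For the reflected Borel subalgebra, the weight $up_{y-1}v$ has word $uq_yv$.

On $\mathcal Y$ we have $e^2=f^2=[e,f]=0$. Define, with the usual signs,
$$N(X)=H^*\big(\mathcal Y^*\otimes\mathbb C[\xi,\eta],\ d_{\mathcal Y}+\xi f+\eta e\big).$$
This $\mathbb C[\xi,\eta]$-module is bigraded by value and cohomological degree, with $\deg\xi=(-1,1)$ and $\deg\eta=(1,1)$. Setting $\eta=0$ or $\xi=0$ gives long exact sequences
$$\cdots\to N^{y-1,d-1}\xrightarrow{\eta}N^{y,d}\to H_d(up_yv,X)^*\to N^{y-1,d}\xrightarrow{\eta}\cdots,$$
$$\cdots\to N^{y,d-1}\xrightarrow{\xi}N^{y-1,d}\to H_d(uq_yv,X)^*\to N^{y,d}\xrightarrow{\xi}\cdots.$$

Say that $X$ has *$p$-parity* if $y+d$ is constant modulo 2 on the nonzero spaces $H_d(up_yv,X)$. Define *$q$-parity* likewise.

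A simple module has both. Indeed, let $\alpha$ be an odd simple root whose coroot is killed by $\mu$. Then $H_1(\mathfrak n^-,L(\mu))_{\mu-\alpha}\ne0$, so the function $\pi$ of (Q2) alternates along $\mu+\mathbb Z\alpha$.

A *Maya diagram* is a subset of $\mathbb Z$ containing all sufficiently negative integers and no sufficiently positive ones.

**Lemma 2.**

*(a) If $X$ has $p$-parity, then $N=N(X)$ lies in that parity and is free over $\mathbb C[\eta]$, with $(N/\eta N)^{y,d}=H_d(up_yv,X)^*$. If $X$ has $q$-parity, then $\xi$ is injective and $(N/\xi N)^{y-1,d}=H_d(uq_yv,X)^*$.*

*(b) Let $X$ be finite-dimensional with both parities. Then $N$ is torsion-free, and*
$$\dim H_*(up_yv,X)+\dim H_*(uq_yv,X)=\operatorname{rank}N\quad\text{for all }y.$$
*The first term vanishes for $y\gg0$, and the second for $y\ll0$.*

*(c) If this rank is one, then $\Gamma=\{y:H_*(up_yv,X)\neq0\}$ is a Maya diagram. For some constant $d_0$ and every $y$, the nonzero one of the two spaces in (b) lies in degree*
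$$d_0+\#\{z\in\Gamma:z>y\}+\#\{z\notin\Gamma:z<y\}.$$

*Proof.* (a) By the first sequence, $\eta$ is surjective on the part of $N$ of the wrong parity. Degrees are bounded below, so this part is zero. The same sequence then shows that $\eta$ is injective with the stated cokernel. The argument for $\xi$ is identical.

(b) Here $\mathcal Y$ is finite-dimensional, because an element of $\mathfrak h$ commuting with $e,f$ has negative eigenvalues on $\mathfrak v$. This gives the two vanishing statements and shows that $N$ is finitely generated. By (a), $N$ embeds in its localization at $\xi\eta$ and lies in one parity. Hence
$$N=\bigoplus_{i,j} W_{ij}\,\xi^i\eta^j\subset W\otimes\mathbb C[\xi^{\pm1},\eta^{\pm1}],$$
where $\dim W<\infty$ and the subspaces $W_{ij}\subset W$ increase with $i$ and $j$. For fixed $s$, the filtration
$$\cdots\subset W_{i-1,i+s-1}\subset W_{i,i+s-1}\subset W_{i,i+s}\subset\cdots$$
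runs from $0$ to $W$. Its successive quotients make up $(N/\xi N)^{y-1,*}$ and $(N/\eta N)^{y,*}$, for the value $y$ corresponding to $j-i=s$. This proves the equality.

(c) Now $N$ is spanned by monomials. After a shift, it is the ideal spanned by the monomials outside a finite Young diagram. The basis of $N/\eta N$ consists of the $\xi^i\eta^j\in N$ with $j$ minimal for the given $i\geq0$. The basis of $N/\xi N$ consists of those with $i$ minimal for the given $j\geq0$.

Up to a common shift, their values $y$ are $j-i$ and $j-i+1$ respectively. These are the elements and the non-elements of the Maya diagram of the Young diagram. In both cases $i$ counts the elements greater than $y$, and $j$ counts the non-elements less than $y$. The degree is $d_0+i+j$. ∎

For a fixed simple $L$, put $\langle w\rangle=\dim H_*(w,L)$. This extends to a nonnegative function on all words with $m-j$ letters of type $\varepsilon$ and $n-j$ of type $\delta$, for $j\ge0$, obeying three rules.

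* **(R1)** Adjacent letters of different values commute.
* **(R2)** Two equal adjacent letters give $0$.
* **(R3)** $\langle up_yv\rangle+\langle uq_yv\rangle=\langle uv\rangle$. The first term vanishes for $y\gg0$, and the second for $y\ll0$.

To see this, use (R3) to define $\langle uv\rangle$, by induction on $j$. For words of full length, the left side is independent of $y$ by Lemma 2(b). It is independent of the place of insertion by (R1), applied with a new value $y$. The rules, and the independence of $y$, pass to shorter words because $\langle w\rangle=\langle wp_z\rangle+\langle wq_z\rangle$ for any fixed $z$.

## 4. Homology of Kostant modules

For Maya diagrams $S,T$, put
$$\operatorname{Inv}S=\{(x,y):x<y,\ x\notin S,\ y\in S\},\qquad D(S,T)=|\operatorname{Inv}T\setminus\operatorname{Inv}S|.$$
Suppose that $|S\setminus T|=m-k$ and $|T\setminus S|=n-k$ with $k\geq 0$. If $k>0$, suppose also that $\operatorname{Inv}S\cap\operatorname{Inv}T=\emptyset$.

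Let $L(S,T)$ be the simple module with $A=S\setminus T$ and $B=T\setminus S$ whose set $C$ of crosses consists of the $k$ largest elements of $S\cap T$. Every atypical Kostant module has this form, with $S\cap T$ the set of positions labelled $\vee$. In this definition and in Theorem B we allow $m=0$ or $n=0$.

Read a word from left to right. Let $y^\varepsilon$ delete $y$ from a Maya diagram, which requires $y$ to be present. Let $y^\delta$ insert $y$, which requires $y$ to be absent. Call the word a *path* if it leads legally from $S$ to $T$.

**Theorem B.** *For every Borel subalgebra, $H_*(w,L(S,T))=0$ unless $w$ is a path. For a path $S=U_0,U_1,\dots,U_{m+n}=T$, this space is one-dimensional and lies in degree*
$$\sum_t D(U_{t-1},U_t)-D(S,T).$$

*Proof.* Deleting $y$ contributes to the sum the number of larger integers present. Inserting $y$ contributes the number of smaller integers absent.

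A distinguished path deletes $A\cup Y$ and then inserts $B\cup Y$, where $Y$ is any $k$-subset of $S\cap T$. These are exactly the sets $Y\le C$. Reordering the deletions and insertions adds $\ell(\sigma)+\ell(\tau)$.

In the dominant order, the sum counts the pairs $x<y$ such that either $x\in A\cup Y$ and $y\in(S\cap T)\setminus Y$, or $x\notin T$ and $y\in B\cup Y$. If $x\notin T$ and $y\in Y$, then $x\in A$, because there are no common inversions. So the pairs fall into two classes:

* $x\in Y$ and $y\in(S\cap T)\setminus Y$. There are $\ell(Y,C)$ of these.
* $x\in A$ and $y\in S\cap T$, or $x\notin T$ and $y\in B$. There are $D(S,T)$ of these.

Thus (Q3) proves the distinguished case.

Every other sequence of types is reached by interchanges $\varepsilon\delta\to\delta\varepsilon$. If the two values differ, an interchange preserves the property of being a path, and it preserves the sum. So Lemma 1 applies.

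Now consider $up_yv$ and $uq_yv$. If $uv$ is not a path, none of these words is a path, and $N=0$. Otherwise, let $\Gamma$ be the diagram reached after $u$. The paths are the $up_yv$ with $y\in\Gamma$ and the $uq_yv$ with $y\notin\Gamma$. In both cases the inserted pair contributes $\#\{z\in\Gamma:z>y\}+\#\{z\notin\Gamma:z<y\}$. Lemma 2(b),(c) completes the induction. ∎

Appending $p_z$ with $z\ll0$ shows that, for shorter words too, $\langle w\rangle$ is $1$ for paths and $0$ otherwise.

**Lemma 3.** *Let $L$ be any atypical simple module, and let $\kappa$ be the word formed by the letters $a^\varepsilon$ $(a\in A)$ and $b^\delta$ $(b\in B)$. Then $\langle\kappa p_c\rangle>0$ for every cross $c$. If $x$ is labelled $\wedge$, then $\langle\kappa q_x\rangle>0$. If moreover $k\ge2$, then $\langle\kappa q_xp_{c_k}\rangle>0$.*

*Proof.* By (R1) and (Q3), $\langle\kappa p_{c_1}\cdots p_{c_k}\rangle>0$ and $\langle\kappa p_xp_{c_2}\cdots p_{c_k}\rangle=0$. By (R3), deleting a pair cannot decrease $\langle\cdot\rangle$, and
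$$\langle\kappa q_xp_{c_2}\cdots p_{c_k}\rangle=\langle\kappa p_{c_2}\cdots p_{c_k}\rangle>0.$$
Now delete the unwanted pairs. ∎

**Symmetry.** Reversing the parity of $V$ interchanges the types and replaces each value $y$ by $1-y$. By Lemma 3 and Theorem B, $L$ is non-Kostant exactly when $k\geq2$ and $\langle\kappa q_xp_y\rangle>0$ for some non-core $x<y$. This condition is invariant under the reversal.

For a Kostant module, Theorem B shows that the reversal reflects the diagram and interchanges $\triangleright\leftrightarrow\triangleleft$ and $\vee\leftrightarrow\wedge$. It therefore interchanges cases 2 and 3 of Theorem A, and cases 4(a) and 4(b).

## 5. Existence

### 5.1 Typical modules

We include this case for completeness. Choose a distinguished Borel subalgebra whose even part lies in $\mathfrak p_{\bar0}$, and let $K$ be the exact functor of Kac induction. By [Ka], $L=K(L_0)$ for a simple $\mathfrak g_{\bar0}$-module $L_0$. Apply $K$ to Lepowsky's resolution [Le] of $L_0$ for $\mathfrak p_{\bar0}$. It remains to identify each $K(M_{\mathfrak p_{\bar0}}(\mu))$ that occurs with some $M(E)$.

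No $\varepsilon$-value of $\mu$ equals a $\delta$-value. So odd reflections identify the Verma module of $\mu$ with a Verma module for an adapted Borel subalgebra with the same even part. Let $E$ be the simple $\mathfrak l$-module with the new highest weight. It is finite-dimensional and typical.

The module $M(E)$ is an $\mathfrak l_{\bar0}$-locally finite quotient of this Verma module, hence a quotient of $K(M_{\mathfrak p_{\bar0}}(\mu))$. By Kac's character formula for $E$, the two characters are the same alternating sum of Verma characters. So the modules are isomorphic.

### 5.2 A sufficient condition

Let $L=L(S,T)$ be atypical, and let $\dim V_i=m_i|n_i$. A *chain* is a sequence of Maya diagrams $S=S_0,S_1,\dots,S_r=T$ with
$$|S_{i-1}\setminus S_i|=m_i-k_i,\qquad |S_i\setminus S_{i-1}|=n_i-k_i,\qquad k_i\ge0.$$
Put $J_i=\operatorname{Inv}S_{i-1}\cap\operatorname{Inv}S_i$ and
$$\deg S_\bullet=\sum_{i=1}^r\big(|\operatorname{Inv}S_i|-|J_i|\big)-D(S,T).$$
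Write $S_\bullet\preceq S'_\bullet$ if $|S_i\cap[h,\infty)|\le|S'_i\cap[h,\infty)|$ for all $i,h$.

**Proposition 4.** *Suppose that*

*(i) in every chain, $J_i=\emptyset$ whenever $k_i>0$.*

*Then*
$$H_d(\mathfrak u^-,L)=\bigoplus_{\deg S_\bullet=d}L(S_0,S_1)\boxtimes\dots\boxtimes L(S_{r-1},S_r).$$
*If, in addition,*

*(ii) $\deg$ is strictly increasing for $\preceq$,*

*then $L$ has a BGG resolution.*

*Proof.* **Homology.** Decompose $C_\bullet(\mathfrak u^-,L)$ by generalized central characters of $\mathfrak l$. Each summand $X$ is finite-dimensional, and $H_*(w,X)=H_*(w,L)$ for adapted words $w$ with the central character of $X$.

The $\mathfrak l$-central character of a path is equivalent to the chain of diagrams at the ends of its segments. If $X$ corresponds to no chain, then $H_*(\mathfrak n^-\cap\mathfrak l,X)=0$. This forces $X$ to be acyclic, since its lowest homology would have nonzero coinvariants.

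Suppose that $X$ corresponds to a chain of degree $d$, and let $E$ be the displayed simple module. Apply Theorem B to $L$ and to the factors of $E$. It gives $H_*(w,X)\cong H_*(w,E[d])$ as graded spaces, for all adapted $w$.

Hence the lowest homology of $X$ lies in degree $d$ and is a highest weight module with quotient $E$. After truncating $X$ below degree $d$, we obtain a chain map $\varphi:X\to E[d]$. It induces an isomorphism at the highest word of $E$.

Use the distinguished order within each block. Consider the words with nonzero homology at which $\varphi$ induces an isomorphism. By Lemma 1, this set is stable under permuting letters of one type within a segment.

It is also stable under replacing a pair $p_y$ in the middle of a segment by any other allowed $p_{y'}$. Indeed, $N(\varphi)$ is then a nonzero map between torsion-free modules of rank one with equal bigraded dimensions, so it is an isomorphism.

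These moves connect all paths belonging to the chain. So the cone of $\varphi$ has zero $(\mathfrak n^-\cap\mathfrak l)$-homology and is acyclic. This proves the formula.

**Resolution.** The following argument is in the spirit of the Lie algebra case [BH]. Order the $\mathfrak l$-central characters $\chi$ by the inequalities of (Q1) at the ends of segments. On chains this order is opposite to $\preceq$. By (ii), distinct summands of $H_d=H_d(\mathfrak u^-,L)$ have incomparable central characters.

We first note that
$$\operatorname{Ext}^1_{\mathcal O}(M(E),L(w))\ne0\ \Longrightarrow\ \chi_E\le\chi_w.\tag{1}$$
Indeed, the kernel of the surjection from a Verma module onto $M(E)$ is filtered by highest weight modules whose highest weights have $\mathfrak l$-central character $\chi_E$. So (1) follows from (Q1) and the long exact sequence.

Suppose that $Z\in\mathcal O$ satisfies $H_i(\mathfrak u^-,Z)\cong H_{d+i}$ for all $i\geq0$. We start with $Z=L$ and $d=0$. Grade $Z$ by a central element of $\mathfrak l$ that is positive on $\mathfrak u$. The submodules $Z^{>t}=U(\mathfrak u^-)Z_{>t}$ form a finite filtration. The top degree of $Z/Z^{>t}$ is $(H_d)_t$, and the layers of the filtration are quotients of the modules $M((H_d)_t)$.

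A summand $E\subset(H_d)_t$ gives a map $M(E)\to Z/Z^{>t}$. Every composition factor $L(w)$ of $Z^{>t}$ satisfies $\chi_w\le\chi_{E'}$ for some other summand $E'$ of $H_d$. By (1) and incomparability, $\operatorname{Ext}^1(M(E),Z^{>t})=0$. So the map lifts to $Z$.

The lifts give a map $M(H_d)\to Z$ that is bijective on coinvariants, hence surjective. Its kernel satisfies the hypothesis with $d+1$ in place of $d$. Iterating gives the resolution. ∎

### 5.3 Verification

For nested Maya diagrams $U_1,\dots,U_s$, put
$$\ell(U_1,\dots,U_s)=\Big|\bigcup_i\operatorname{Inv}U_i\Big|=\sum_i|\operatorname{Inv}U_i|-\sum_i|\operatorname{Inv}U_i\cap\operatorname{Inv}U_{i+1}|.$$
The second equality holds because a given inversion occurs for an interval of indices. In a large finite window of $\mathbb Z$, such a family is a parabolic coset in a symmetric group. Then $\ell$ is its length, and $\preceq$ is the Bruhat order by the tableau criterion. So $\ell$ is strictly increasing.

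Case 1 is the theorem of [BS2, BS4], together with symmetry. By symmetry again, it remains to verify (i) and (ii) in cases 2, 4(c) and 4(a). Note that $k_i=0$ for pure blocks.

**Case 2.** Here $S_0\supset\dots\supset S_{j-1}$ and $S_j\supset\dots\supset S_r$. Thus
$$\deg S_\bullet=\ell(S_0,\dots,S_{j-1})+\ell(S_j,\dots,S_r)-|J_j|+\text{const}.$$
If $(x,y)\in J_j$, then $x\notin T$ and $y\in S$. Moreover, $x\notin S$ if $j=1$, and $y\in T$ if $j=r$. The avoidance conditions leave only the possibility that $1<j<r$ and $x,y\in A$. So $J_j=\emptyset$, which gives (i) and (ii), unless $r=3$ and $V_2=V_{\bar1}$.

In that case all blocks are pure, so (i) holds. We have $S\supset S_1\subset S_2\supset T$, and $B\subset S_2\setminus S_1$. The avoidance conditions give
$$J_1=\{(x,y):x<y,\ x\in B,\ y\in S_1\},\qquad J_3=\{(x,y):x<y,\ x\notin S_2,\ y\in B\}.$$
These are exactly the inversions of the pair $S_1\subset S_2$ that involve a position of $B$. Hence
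$$\deg S_\bullet=\ell(S_1,S_2)-|J_1|-|J_3|+\text{const}$$
is, up to a constant, the length of this pair after the positions in $B$ are deleted from $\mathbb Z$. This proves (ii).

**Case 4(c).** For a one-dimensional module, $S$ and $T$ have no inversions. So $J_1=J_r=\emptyset$, which gives (i). The diagrams $S_1,\dots,S_{r-1}$ are nested and $\deg S_\bullet=\ell(S_1,\dots,S_{r-1})$, which gives (ii).

**Case 4(a).** Let $c$ be the cross, so that $S\cap T=(-\infty,c]$. If $k_i>0$, then $S_{i-1}\cap S_i=(-\infty,c]$. This gives (i).

The highest word of a chain has $\varepsilon$-values $A\cup\{y\}$ and $\delta$-values $B\cup\{y\}$, for some $y\le c$. These are arranged by minimal coset representatives $\sigma,\tau$. We have $y=c$ if both letters of value $y$ lie in one segment. The degree is $c-y+\ell(\sigma)+\ell(\tau)$.

For $0<i<r$, at least one of the following holds:

* $V_1\oplus\dots\oplus V_i$ is even, and $S\setminus S_i$ is the set of values in the first $i$ segments;
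* $V_{i+1}\oplus\dots\oplus V_r$ is odd, and $T\setminus S_i$ is the set of values in the remaining segments.

Let $S_\bullet\preceq S'_\bullet$. Each of these sets $R$ of values then satisfies $|R'\cap[h,\infty)|\le|R\cap[h,\infty)|$. Taking $h>c$ gives $\sigma\le\sigma'$ and $\tau\le\tau'$ by the tableau criterion.

If $y$ lies in some $R$, taking $h=y+1$ gives $y'\le y$. Otherwise $y=c\ge y'$. Since $(y,\sigma,\tau)$ determines the chain, (ii) follows.

This proves the existence part of Theorem A.

## 6. An obstruction

A *junction* $I$ is either a mixed block or the sum of two adjacent pure blocks of opposite parities. Every mixed sum of consecutive blocks contains a junction. Let $V^-$ and $V^+$ be the sums of the blocks before and after $I$.

A word *fits* in $V^\pm$ if its sequence of types is a subsequence of the sequence of types of some adapted basis of $V^\pm$.

**Proposition 5.** *Suppose that $L$ has a BGG resolution. Let $I$ be a junction, let $u$ and $v$ fit in $V^-$ and $V^+$ respectively, and let $x<y$. Let $\kappa$ be a word whose values are distinct from each other, from $x$ and $y$, and from the values of $u$ and $v$. Then, whenever the expressions are defined,*
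$$\langle up_yv\kappa\rangle>0\ \Rightarrow\ \langle up_xv\kappa\rangle>0,\qquad\quad \langle uq_xv\kappa\rangle>0\ \Rightarrow\ \langle uq_yv\kappa\rangle>0.$$

*Proof.* **Completing the word.** Choose an adapted basis that is distinguished on $I$ and accommodates $u$ and $v$. Place $u$ and $v$, put $p_y$ in the middle of the $I$-segment, and put the letters of $\kappa$ in any free places of the right types.

Pair the remaining $\varepsilon$-places with the remaining $\delta$-places. Give each pair in turn a new common value outside $[x-m-n,y]$. Take it very negative if the $\varepsilon$-place comes first, and very positive otherwise.

Let $w(z)$ be the resulting word with the middle pair $p_y$ replaced by $p_z$, and let $w_I(z)$ be its $I$-segment. By (R1) and (R3),
$$\langle w(y)\rangle=\langle up_yv\kappa\rangle,\qquad\langle w(x)\rangle\le\langle up_xv\kappa\rangle.\tag{2}$$
Call the letters of $w_I(z)$ outside the middle pair *spectators*. Call an integer *vacant* if it is not the value of a spectator. Both $x$ and $y$ are vacant, and no value in $[x-m-n,y]$ is carried by two spectators.

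Let $M_\bullet$ be a minimal BGG resolution.

**$I$ is a mixed block.** Then $H_*(w,L)$ is the direct sum of shifts of the spaces $H_*(w,E)$, over the summands $M(E)$ of $M_\bullet$. Suppose that $H_*(w(y),E)\ne0$. Replacing $y$ by the vacant value $x$ moves a cross to the left. So (Q3), applied to $\mathfrak{gl}(I)$, gives $H_*(w(x),E)\ne0$. With (2), this proves the first implication. The second follows by symmetry.

**$I$ consists of two blocks.** By symmetry, assume that the even one comes first. We prove that $\langle w(y)\rangle\le\langle w(x)\rangle$. By (2) and (R3), this gives both implications.

Merge the two blocks, and take coinvariants of $M_\bullet$ for the opposite nilradical of the resulting parabolic subalgebra. We obtain a complex $\bigoplus_{E'}E'\boxtimes X_{E'}$. Here $E'$ runs over simple modules for the other Levi factors, and $X_{E'}$ is a minimal complex of direct sums of Kac modules for $\mathfrak{gl}(I)$.

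This complex computes $H_*(w,L)$ for every ordering of the basis of $I$. By the Künneth formula, each $X=X_{E'}$ therefore has $p$-parity and $q$-parity for the family $w_I(z)$. It suffices to prove
$$\dim H_*(w_I(y),X)\le\dim H_*(w_I(x),X).\tag{3}$$

Let $\iota(z)$ be the number of spectators of value less than $z$. Let $K$ be a Kac module. By Kostant's theorem, $H_*(w_I(z),K)\ne0$ for at most one $z$. This $z$ is vacant, and the degree is $\iota(z)+d_0$, with $d_0$ independent of $K$ and $z$. Thus $N(K)$ is free over $\mathbb C[\eta]$ on at most one generator. Since $\xi$ lowers the value, $\xi N(K)=0$.

By minimality, $H_*(w_I(z),X)=\bigoplus_sH_*(w_I(z),X_s[s])$, and likewise for the quotient complexes $X_{\ge s}$. All these complexes have the same $p$-parity. So the connecting maps vanish, and there are exact sequences
$$0\to N(X_{\ge s+1})\to N(X_{\ge s})\to N(X_s[s])\to0.$$

Hence $N(X)$ has a homogeneous $\mathbb C[\eta]$-basis whose elements carry labels $(z,s)$ with $z$ vacant. An element labelled $(z,s)$ has bidegree $(z,s+\iota(z)+d_0)$. Multiplication by $\xi$ sends it to a combination of terms $\eta^jb$, where $b$ has a label $(z',s')$ with $s'>s$. Comparing bidegrees gives
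$$0\leq j=z-z'-1\le\iota(z)-\iota(z').$$

Let $x<z\le y$. The right side is at most $m+n$, so $z'\ge x-m-n$. In this range the spectators have distinct values. The inequality therefore says that no integer strictly between $z'$ and $z$ is vacant. So $z'$ is the largest vacant integer below $z$.

By $q$-parity, $\xi$ is injective. There are thus at least as many basis elements of value $z'$ as of value $z$. Descending from $y$ to $x$ proves (3). ∎

## 7. Necessity

Assume that $L$ is atypical and has a BGG resolution.

### 7.1 Kostant modules

Let $L=L(S,T)$, and let $x<y$. Form three words:

* $u$ contains $x^\varepsilon$ if $x\in S$, and $y^\delta$ if $y\notin S$;
* $v$ contains $x^\delta$ if $x\in T$, and $y^\varepsilon$ if $y\notin T$;
* $\kappa$ consists of the core letters with values other than $x,y$.

The order of the letters within each word is immaterial. The word $up_yv\kappa$ is a path, and $up_xv\kappa$ is not. These words have length at most $m+n$ provided that
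$$[x\text{ is labelled }\vee]+[y\text{ is labelled }\wedge]<k,$$
where a bracket is $1$ or $0$ according as its condition holds. In that case, Proposition 5 shows that $u$ and $v$ cannot both fit. So every junction imposes the following conditions.

| Hypothesis | Conclusion |
|---|---|
| $V^-_{\bar0}\neq0$ | $L$ avoids $\triangleright\vee$ |
| $V^-_{\bar1}\neq0$ | $L$ avoids $\wedge\triangleleft$ |
| $V^+_{\bar0}\neq0$ | $L$ avoids $\wedge\triangleright$ |
| $V^+_{\bar1}\neq0$ | $L$ avoids $\triangleleft\vee$ |
| $V^-$ is mixed | $L$ avoids $\triangleright\triangleleft$ |
| $V^+$ is mixed | $L$ avoids $\triangleleft\triangleright$ |
| $V^-_{\bar0}\neq0\neq V^+_{\bar0}$ | $\lvert A\rvert\le1$ |
| $V^-_{\bar1}\neq0\neq V^+_{\bar1}$ | $\lvert B\rvert\le1$ |
| $V^-$ and $V^+$ contain nonzero vectors of opposite parities | $k=1$ |

The last row uses the patterns $\vee\vee$ and $\wedge\wedge$, which always occur.

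**Case 2.** If $V_j$ is mixed, it is a junction, and the table gives the claim. Otherwise $r\ge3$, and the junctions are $V_{j-1}\oplus V_j$ and $V_j\oplus V_{j+1}$, when defined. One of them has $V^-\ne0$ if $j>1$, and one has $V^+\neq0$ if $j<r$. One has both if $1<j<r$ and $r\ge4$. Again the table gives the claim. Case 3 is symmetric.

**Case 4.** Here $m,n\ge2$, and $V^-\oplus V^+$ is mixed for every junction.

Suppose first that some junction has $V^-\ne0\ne V^+$. Then $k=1$, so $|A|=m-1$ and $|B|=n-1$. If both $V^\pm$ contained even vectors, we would have $m\ge3$, contradicting $|A|\le1$. The same argument applies to odd vectors. By symmetry, we may therefore assume that $V^-$ is even and $V^+$ is odd.

Suppose that the junction is an odd block $V_i$ followed by an even block $V_{i+1}$. Then the junctions $V_{i-1}\oplus V_i$ and $V_{i+1}\oplus V_{i+2}$ forbid both $\triangleleft\triangleright$ and $\triangleright\triangleleft$. This is impossible, since $A$ and $B$ are nonempty. Hence $\mathfrak p$ contains a distinguished Borel subalgebra, and the table gives 4(a).

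Suppose instead that every junction contains $V_1$ or $V_r$. Then $V_2\oplus\dots\oplus V_{r-1}$ is pure or zero. No block contains $V_{\bar0}$ or $V_{\bar1}$, so there is a junction at each end. One of them has $V^+$ mixed, and the other has $V^-$ mixed.

By the first six rows, the diagram consists of $\vee$'s, then core symbols of a single kind, then $\wedge$'s. This is the diagram of a one-dimensional module, so 4(c) holds.

### 7.2 Non-Kostant modules

Suppose that $L$ is not Kostant, so that $k\ge2$. We derive a contradiction in each case of Theorem A. Let $\kappa$ be the core word.

**Case 4.** By Lemma 3 there are non-core $x<y$ with $\langle\kappa q_xp_y\rangle>0$. Fix a junction and an adapted basis. Choose an even and an odd basis vector outside the junction. There are four possibilities.

* The even vector is in $V^-$ and the odd one in $V^+$. For $z\ll0$, we have $\langle z^\varepsilon p_yz^\delta\kappa\rangle>0$ and $\langle z^\varepsilon p_zz^\delta\kappa\rangle=0$.
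* The odd vector is in $V^-$ and the even one in $V^+$. For $z\gg0$, we have $\langle z^\delta q_xz^\varepsilon\kappa\rangle>0$ and $\langle z^\delta q_zz^\varepsilon\kappa\rangle=0$.
* Both are on one side, with the odd one first. Let one of $u,v$ be $q_x$ and the other empty. Then $\langle up_yv\kappa\rangle>0$ and $\langle up_xv\kappa\rangle=0$.
* Both are on one side, with the even one first. Let one of $u,v$ be $p_y$ and the other empty. Then $\langle uq_xv\kappa\rangle>0$ and $\langle uq_yv\kappa\rangle=0$.

In each case, positivity follows from (R1) and (R3), and vanishing follows from (R2). Each contradicts Proposition 5.

**Cases 2 and 3.** By symmetry, assume that $V_{\bar1}\subset V_j$. Fix a junction. At least one of $V^\pm$ contains even vectors. Every atypical simple module with a BGG resolution satisfies the following.

* (α) If $V^-_{\bar0}\ne0$, then no $\triangleright$ lies to the left of a cross.
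* (β) If $V^+_{\bar0}\ne0$, then no $\triangleright$ lies to the right of a $\wedge$.

To see this, remove a letter $a^\varepsilon$ from the core word. For (α), apply Lemma 3 and Proposition 5 with $u=a^\varepsilon$ and $x=a$. For (β), take $v=a^\varepsilon$ and $y=a$. The words $a^\varepsilon p_a$ and $q_aa^\varepsilon$ give zero by (R2).

*Claim: if $i$ is not in the core of a simple module with a BGG resolution, then its image under $F_i$ has a BGG resolution.*

Let $M(E)$ be a summand of the minimal resolution, with $E=E_1\boxtimes\dots\boxtimes E_r$. By the tensor identity, $F_iM(E)$ is filtered by the modules induced from $E_1\boxtimes\dots\boxtimes F_iE_t\boxtimes\dots\boxtimes E_r$.

In the highest word of $E$, the letter $i^\delta$ occurs at most once, since all $\delta$-letters lie in one segment. The letter $i^\varepsilon$ occurs equally often, since $i$ is not in the core.

If $i^\varepsilon$ lies in a segment $t\ne j$, then $E_j$ has $\triangleleft$ at $i$, and only $F_iE_t$ can be nonzero. Otherwise only $F_iE_j$ can be nonzero, and $i$ is not in the core of $E_j$. By Pieri's rule or (Q5), $F_iM(E)$ is a generalized Verma module or zero. Since $F_i$ is exact, the claim follows.

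Now let $c$ be a cross whose next non-core position $x$ is empty. Suppose that only $\triangleleft$'s lie between $c$ and $x$. By (Q5) and the claim,
$$L'=F_{x-1}\cdots F_{c+1}F_cL$$
is simple and has a BGG resolution. It has $\triangleright$ at $x$, and it retains the other crosses.

If $V^-_{\bar0}\ne0$, choose a cross $c<c_k$ whose next non-core position $x$ is empty. One exists because $L$ is not Kostant, and $x<c_k$. By (α), only $\triangleleft$'s lie between $c$ and $x$. Then $L'$ violates (α).

If $V^+_{\bar0}\ne0$, take $c=c_k$. There is a $\wedge$ between $c_1$ and $c_k$. By (β), only $\triangleleft$'s lie between $c$ and the next non-core position $x$. That $\wedge$ persists in $L'$, so $L'$ violates (β).

**Case 1.** By symmetry, assume that the resolution is by Kac modules. Use (Q5) to move the core far to the right. After a shift, the set $C$ of crosses begins with $1,\dots,a,a+b+1$, where $a,b\ge1$.

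Let $Y$ be obtained by replacing these $a+1$ crosses with $0,1,\dots,a$. The sets $Y'$ with $Y<Y'\le C$ are
$$Y_{s,t}=(Y\setminus\{s\})\cup\{t\},\qquad 0\le s\le a<t\le a+b+1.$$

Take the coefficient of $\operatorname{ch}L(Y)$ in
$$\operatorname{ch}L=\sum_{Y'\le C}(-1)^{\ell(Y',C)}\nu(Y')\operatorname{ch}K(Y').$$
A cap $(s,t)$ has $t-s$ odd. So (Q4) gives $\nu(Y)=\sum\nu(Y_{s,t})$, summed over the caps $(s,t)$ of $Y$ in the above range. These include $(a,a+1)$ and $(a-1,a+2)$. By (Q3),
$$\nu(Y)>\nu(Y_{a,a+1}).\tag{4}$$

On the other hand, let $(s,t)\neq(a,a+1)$. Put $i=s$ if $s<a$, and $i=t-1$ otherwise. In $Y_{s,t}$, the position $i$ is empty and $i+1$ is a cross. In $Y$, these positions are both crosses or both empty. By (Q5),
$$\operatorname{Hom}(K(Y),K(Y_{s,t}))\subset\operatorname{Hom}(K(Y),F_iK')=\operatorname{Hom}(F_i^*K(Y),K')=0.$$
Also, $\dim\operatorname{Hom}(K(Y),K(Y_{a,a+1}))\le1$ by (Q4).

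In a minimal resolution, the differential has no components $K(Y)\to K(Y)$. Nor can it kill a direct summand isomorphic to $K(Y)$, since its kernel in $M_d$ lies in $\mathfrak g_{-1}M_d$. So it embeds the multiplicity space of $K(Y)$ into that of $K(Y_{a,a+1})$. This gives $\nu(Y)\le\nu(Y_{a,a+1})$, contradicting (4).

This completes the proof of Theorem A. ∎
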